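# A SHORT PROOF OF THE LAW OF THE ITERATED LOGARITHM FOR DOUBLE STOCHASTIC INTEGRALS

Claude

*Autonomous unpublished manuscript*

Cheridito, Soner and Touzi proved a small time law of the iterated logarithm, with sharp constant, for the integrals $\int_0^t(\int_0^r b(u)\,dW(u))^T dW(r)$, where $W$ is a $d$-dimensional Brownian motion and $b$ is any bounded progressively measurable matrix process. Their proof rests on the solution of a stochastic control problem. We replace that step by Itô's formula and the inequality $x\le e^x$, applied to a sum of two exponentials. We also recover their results for integrands that are regular at the origin, under weaker assumptions.

**1. Introduction.** This note gives a short proof of the main theorem of Cheridito, Soner and Touzi [2], which describes the behavior near $t=0$ of a double stochastic integral $V=\int Y^T dW$ with $Y=\int b\,dW$. The theorem was motivated by hedging under gamma constraints, where $b$ depends on a control and need not be continuous.

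The difficulty lies in the constant. If $d=1$ and $|b|\le1$, applying the classical law of the iterated logarithm first to $Y$ and then to $V$ gives the right order of growth, but with constant $\sqrt2$ instead of $1$. In [2] the sharp constant is obtained by showing that $b=I_d$ maximizes the exponential moments of $V$. This requires computing the value function of a control problem, proving that it solves the dynamic programming equation, and carrying out a verification argument.

We make no comparison with $b=I_d$. Put $Q=|Y|^2/2$. The quadratic variations of both $V$ and $Q$ grow at rate at most $2Q$. As a result, the drift of
$$e^{V(t)/(t+c)}+e^{Q(t)/(t+c)}$$
is at most a constant times the process itself divided by $t+c$. The upper bound then follows from the maximal inequality for supermartingales and the Borel–Cantelli lemma.

Section 2 fixes the notation and lists the classical facts we use. Section 3 contains the statements and proofs. In Section 4 we compare the argument with that of [2] and identify what is borrowed.

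**2. Setting and notation.** Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions. Relations between random variables hold almost surely. We write $\mathcal M^d$ for the real $d\times d$-matrices with the operator norm $|\cdot|$, and $\mathcal S^d$ for the symmetric ones, ordered as quadratic forms. The largest eigenvalue of $\beta\in\mathcal S^d$ is $\lambda^*(\beta)$.

For a progressively measurable $\mathcal M^d$-valued process $b$ with $\int_0^t|b(r)|^2dr<\infty$ for all $t$, define
$$Y^b(t):=\int_0^t b(u)\,dW(u),\qquad V^b(t):=\int_0^t Y^b(r)^T\,dW(r).$$
The map $b\mapsto V^b$ is linear, and for constant $\beta\in\mathcal S^d$, Itô's formula gives
$$2V^\beta(t)=W(t)^T\beta W(t)-\mathrm{Tr}[\beta]\,t. \tag{2.1}$$
For small $t>0$, let
$$\ell(t):=\log\log\frac1t,\qquad h(t):=2t\,\ell(t).$$

If $dX=\mu\,dt+\sigma^TdW$, we write $\operatorname{drift}(X):=\mu$. Suppose that such a process $X$ is nonnegative, has nonpositive drift and has a deterministic initial value. Then it is dominated by $X(0)+\int\sigma^TdW$, which is a nonnegative local martingale and hence a supermartingale. The maximal inequality for nonnegative supermartingales therefore gives
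$$P\Big[\sup_{t\ge0}X(t)\ge y\Big]\le\frac{X(0)}{y},\qquad y>0. \tag{2.2}$$

For the lower bound we also need Khinchin's law for a one-dimensional Brownian motion $B$:
$$\limsup_{t\searrow0}\frac{B(t)^2}{h(t)}=1. \tag{2.3}$$
These facts can be found in [6].

**3. Small time behavior of double stochastic integrals.** Our main object is the following result, which is Theorem 3.1 of [2].

THEOREM 3.1. (a) *For every progressively measurable $\mathcal M^d$-valued process $b$ with $|b(t)|\le1$ for all $t\ge0$,*
$$\limsup_{t\searrow0}\frac{|2V^b(t)|}{h(t)}\le1 .$$

(b) *Suppose that $\beta\in\mathcal S^d$ and $\lambda^*(\beta)\ge0$. For every bounded, progressively measurable $\mathcal S^d$-valued process $b$ with $b(t)\ge\beta$ for all $t\ge0$,*
$$\limsup_{t\searrow0}\frac{2V^b(t)}{h(t)}\ge\lambda^*(\beta).$$

The proof uses one estimate.

LEMMA 3.2. *Let $b$ be as in Theorem 3.1(a) and put $\kappa:=1+d/2$. For all $c,y>0$,*
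$$P\Big[V^b(t)\ge(t+c)\Big(\log y+\kappa\log\Big(1+\frac tc\Big)\Big)\ \text{ for some }t\ge0\Big]\le\frac2y. \tag{3.1}$$

PROOF. Write $V=V^b$, $Y=Y^b$ and $Q=|Y|^2/2$, so that
$$dV=Y^TdW,\qquad dQ=\tfrac12\mathrm{Tr}[bb^T]\,dt+(b^TY)^TdW .$$
Since $|b|\le1$, we have $\mathrm{Tr}[bb^T]\le d$ and $|b^TY|^2\le|Y|^2=2Q$. Set $s:=t+c$, $v:=V/s$ and $q:=Q/s$. By Itô's formula,
$$\operatorname{drift}(e^v)=e^v\Big(-\frac{V}{s^2}+\frac{|Y|^2}{2s^2}\Big)=\frac{e^v(q-v)}{s}\le\frac{e^q}{s}, \tag{3.2}$$
because $q-v\le e^{q-v}$, and
$$\operatorname{drift}(e^q)=e^q\Big(\frac{\mathrm{Tr}[bb^T]}{2s}-\frac{Q}{s^2}+\frac{|b^TY|^2}{2s^2}\Big)\le\frac d2\,\frac{e^q}{s}. \tag{3.3}$$
Adding these, we see that the drift of $e^v+e^q$ is at most $\kappa(e^v+e^q)/s$. Hence the positive process
$$X:=(c/s)^{\kappa}\,(e^v+e^q)$$
has nonpositive drift, and $X(0)=2$. Whenever $V(t)$ satisfies the inequality inside (3.1), we have $X(t)\ge(c/s)^\kappa e^{v}\ge y$. The lemma follows from (2.2). $\square$

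PROOF OF THEOREM 3.1. (a) For integers $k\ge3$, apply the lemma with
$$c_k:=\frac{2^{-k}}{\log k},\qquad y_k:=k(\log k)^2 .$$
Since $\sum_k1/y_k<\infty$, almost surely only finitely many of the corresponding events in (3.1) occur. For $t\in[2^{-k},2^{1-k}]$, we have $c_k\le t/\log k$ and $t/c_k\le2\log k$. So for all large $k$ and all such $t$,
$$\frac{V^b(t)}{t}\le\Big(1+\frac1{\log k}\Big)\big(\log y_k+\kappa\log(1+2\log k)\big)=\log k+O(\log\log k).$$
On the same interval, $\ell(t)=\log k+O(1)$. The bound applies equally to $V^{-b}=-V^b$, and therefore
$$\frac{|V^b(t)|}{t}\le\ell(t)+O(\log\ell(t))\qquad\text{as }t\searrow0. \tag{3.4}$$
Dividing by $\ell(t)$ proves (a).

(b) Let $K>0$ be a bound for $|\beta|$ and all $|b(t)|$, and let $\xi$ be a unit eigenvector of $\beta$ with eigenvalue $\lambda^*(\beta)$. Put
$$\gamma:=2K\xi\xi^T,\qquad L:=2K-\lambda^*(\beta)\ge K .$$
The matrix $\gamma-\beta$ has eigenvalue $L$ on $\xi$ and coincides with $-\beta$ on the invariant subspace $\xi^\perp$. Hence
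$$-LI_d\le-b(t)\le\gamma-b(t)\le\gamma-\beta\le LI_d,$$
so $|\gamma-b(t)|\le L$. Part (a) gives $\limsup_{t\searrow0}2V^{\gamma-b}(t)/h(t)\le L$. By (2.1),
$$2V^b(t)=2K\big((\xi^TW(t))^2-t\big)-2V^{\gamma-b}(t).$$
Applying (2.3) to the Brownian motion $\xi^TW$, we obtain
$$\limsup_{t\searrow0}\frac{2V^b(t)}{h(t)}\ge2K-L=\lambda^*(\beta).\qquad\square$$

This completes the proof of the main theorem. For completeness we also treat Theorem 3.3 of [2], on integrands that are close to a constant near the origin. That result assumes $\beta=b(0)$ and $D(t)=O(t^{1+\varepsilon})$ for a random $\varepsilon>0$, with $D$ as below. This implies both of our conditions on $D$.

THEOREM 3.3. *Let $b$ be a progressively measurable $\mathcal M^d$-valued process and $\beta\in\mathcal S^d$. Assume that $D(t):=\int_0^t|b(r)-\beta|^2dr$ is finite for all $t$.*

(a) *If $\lambda^*(\beta)\le0$ and $D(t)=o(t/\ell(t)^2)$ as $t\searrow0$, then*
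$$\limsup_{t\searrow0}\frac{2V^b(t)}{t}=-\mathrm{Tr}[\beta].$$

(b) *If $\lambda^*(\beta)\ge0$ and $D(t)=o(t)$ as $t\searrow0$, then*
$$\limsup_{t\searrow0}\frac{2V^b(t)}{h(t)}=\lambda^*(\beta).$$

PROOF. Let $M$ be a continuous local martingale with $M(0)=0$, and let $f(t)=t^a\ell(t)^p$ with $a>0$ and $p\in\mathbb R$. We claim that, as $t\searrow0$,
$$\langle M\rangle=o(f)\quad\text{implies}\quad M^2=o(f\ell). \tag{3.5}$$
By the Dambis–Dubins–Schwarz theorem ([6], Section V.1), $M=B\circ\langle M\rangle$ for a Brownian motion $B$, possibly on an enlarged space. Since $h$ is increasing near $0$, (2.3) shows that for every $\delta>0$ and all sufficiently small $t$,
$$M(t)^2\le2h(\delta f(t))\sim4\delta f(t)\ell(t).$$
This proves (3.5).

Now $D=o(t\ell^p)$, with $p=-2$ in case (a) and $p=0$ in case (b). Each component of $Y^{b-\beta}$ has quadratic variation at most $D$, so (3.5) gives $|Y^{b-\beta}|^2=o(t\ell^{p+1})$. Integrating, we get $\langle V^{b-\beta}\rangle=o(t^2\ell^{p+1})$. A second use of (3.5) shows that $V^{b-\beta}$ is $o(t)$ in case (a) and $o(h)$ in case (b). We may therefore assume that $b\equiv\beta$.

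(a) Here $-|\beta||W|^2\le W^T\beta W\le0$. By (2.1), it suffices to show that $\liminf_{t\searrow0}|W(t)|^2/t=0$. Fix $\delta>0$. The events $\{|W(1/n)|^2\le\delta/n\}$ all have the same positive probability, so with positive probability infinitely many of them occur. By Blumenthal's zero-one law, this probability is one.

(b) Theorem 3.1(b) gives the lower bound. The upper bound follows from (2.1), Theorem 3.1(a) and
$$W(t)^T\beta W(t)\le\lambda^*(\beta)|W(t)|^2=\lambda^*(\beta)\big(2V^{I_d}(t)+td\big).\qquad\square$$

REMARK 3.4. The question of weakening the hypothesis $D(t)=O(t^{1+\varepsilon})$ is raised in [2]. Theorem 3.3(b) shows in particular that, for the normalization by $h$, it is enough that $b(t)\to\beta$ as $t\searrow0$.

**4. Discussion of the proof and related literature.** The simplification lies in Lemma 3.2, which replaces Lemma 3.2 of [2] and the subsequent use of Doob's inequality. In [2], the conditional exponential moment of $V^{I_d}$ is computed as a function of time and of the state $(Y,V)$. Its convexity in $Y$ and the form of its mixed derivative are used to maximize the generator over all matrices of norm at most one. A stopping argument and Fatou's lemma then give the comparison.

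None of these steps is needed here. The two exponentials are differentiated separately, so the covariation of $Y$ and $V$ never appears, and (3.2) does not contain $b$. Since (3.1) holds for all times at once, fixed dyadic blocks suffice and no auxiliary parameter has to be sent to a limit. We also obtain the error term in (3.4). On the other hand, we do not recover the extremal property of $b=I_d$ established in [2], which is of independent interest but is not required for the theorem.

Several ingredients are borrowed.

- For $d=1$ and $b=1$, the process $(c/s)^{1/2}e^q$ is the normal mixture martingale of Robbins and Siegmund [7], and (3.3) is the corresponding supermartingale property for general $b$.
- Inequality (2.2) goes back to Ville [8]. Combining such an inequality with the Borel–Cantelli lemma is the classical route to the upper half of Khinchin's law; see McKean [5].
- The idea of deducing Theorem 3.1(b) from part (a) by subtracting $b$ from a large constant matrix is from [2]. We have only chosen that matrix of rank one.
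- The two time changes in the proof of Theorem 3.3 are also from [2]. We keep track of the logarithms and use the zero-one law in place of the ergodic theorem.

The step we have not seen elsewhere is to add $e^v$ to $e^q$ and absorb its drift through (3.2).

Other estimates for iterated integrals serve different purposes. Kifer [4] iterates the law of the iterated logarithm for single integrals to obtain the order of growth. Bally and Caramellino ([1], Appendix 1) give tail bounds with unspecified constants for bounded adapted integrands. Dolinsky [3] bounds exponential moments of delayed double integrals using the Cauchy–Schwarz inequality and a Gaussian comparison. We know of no earlier proof of Theorem 3.1(a) with the constant $1$ other than that of [2].
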